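\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}[subsection]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Rec}{\textup{Rec}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bd}{\overline{\operatorname{Bd}}}
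\newcommand{\dsup}{\overline{\operatorname{dens}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}

\begin{document}

\begin{center}
{\LARGE\bf Direct sums in linear recurrence:\\[4pt] From Fr\'echet spaces to frequent returns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grivaux, L\'opez-Mart\'inez and Peris constructed, on each separable infinite-dimensional Banach space, an operator whose $N$-fold direct sum has only recurrent vectors while its $(N+1)$-fold direct sum is not recurrent. We extend this theorem to all infinite-dimensional Fr\'echet spaces except $\KK^{\NN}$, where it is false. We then solve their direct sum and dense lineability problems for the four recurrence notions that remained open. For {\em frequent} and {\em $\Uc$-frequent} recurrence the answers are negative: on $c_0$ the $N$-fold sum can be frequently recurrent without the $(N+1)$-fold sum being $\Uc$-frequently recurrent. For {\em uniform} and {\em reiterative} recurrence the answers are positive on every separable F-space.
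\end{abstract}

\section{Introduction}

Let $X$ be an F-space, that is, a completely metrizable topological vector space over $\KK=\RR$ or $\CC$, and let $\Lc(X)$ be the set of its continuous linear operators. A {\em Fr\'echet space} is a locally convex F-space. For $T\in\Lc(X)$ and $N\in\NN$ we write $T_{(N)}$ for the operator $T\oplus\cdots\oplus T$ on $X^N$. With $\NN_0:=\NN\cup\{0\}$, the {\em return sets} of a continuous map $T$ are
\[
N_T(x,U):=\{n\in\NN_0: T^nx\in U\},\qquad N_T(U,V):=\{n\in\NN_0: T^n(U)\cap V\neq\varnothing\}.
\]
A point $x$ is {\em recurrent} if $N_T(x,U)$ is infinite for each neighbourhood $U$ of $x$. The map $T$ is {\em recurrent} if the set $\Rec(T)$ of these points is dense.

Costakis, Manoussos and Parissis asked in \cite[Question~9.6]{CMP} whether $T\oplus T$ inherits recurrence from $T$. Grivaux, L\'opez-Mart\'inez and Peris showed that, on a separable F-space, all the sums $T_{(N)}$ are recurrent exactly when $T$ is {\em quasi-rigid}, meaning that a single subsequence of $(T^n)$ tends to the identity on a dense set \cite[Theorem~2.5]{GLP}. Their main theorem answers the question:
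\begin{enumerate}[--]
\item \cite[Theorem~3.2]{GLP}: {\em If $X$ is a separable infinite-dimensional Banach space and $N\in\NN$, then some $T\in\Lc(X)$ has $\Rec(T_{(N)})=X^N$ although $T_{(N+1)}$ is not recurrent.}
\end{enumerate}
Saavedra and Stadlbauer \cite{SS} independently found recurrent operators that are not quasi-rigid. L\'opez-Mart\'inez and Menet \cite{LM} obtained examples for which $\Rec(T)$ is not even {\em dense lineable}, i.e.\ contains no dense vector subspace. These constructions all descend from one of Aug\'e \cite{Auge}, and they use a bounded sequence with equicontinuous biorthogonal functionals. No such sequence exists in a Montel space such as $H(\CC)$ or $C^\infty(\RR)$. This leads to our first question.

\begin{question}\label{Q:spaces}
On which Fr\'echet spaces does the theorem above hold?
\end{question}

The second question concerns how often the orbits return. Given a family $\Fc$ of subsets of $\NN_0$, a point $x$ is {\em $\Fc$-recurrent} if $N_T(x,U)\in\Fc$ for each neighbourhood $U$ of $x$, and $T$ is {\em $\Fc$-recurrent} if the set $\Fc\Rec(T)$ of these points is dense (see \cite{BGLP,GLP}). In decreasing order of strength, one speaks of:
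\begin{enumerate}[--]
\item {\em uniform recurrence}, for the syndetic sets (those with bounded gaps);
\item {\em frequent recurrence}, for the sets of positive lower density;
\item {\em $\Uc$-frequent recurrence}, for the sets of positive upper density $\dsup$;
\item {\em reiterative recurrence}, for the sets of positive upper Banach density
\[
\Bd(A):=\lim_{n\to\infty}\max_{m\geq0}\frac{\#(A\cap[m,m+n))}{n}=\inf_{n\geq1}\max_{m\geq0}\frac{\#(A\cap[m,m+n))}{n};
\]
\item {\em $\AP$-recurrence}, for the sets containing arbitrarily long arithmetic progressions.
\end{enumerate}

\begin{question}[{\cite[Problems~6.1]{GLP}}]\label{Q:families}
Let $T$ be an $\Fc$-recurrent operator on a separable F-space.
\begin{enumerate}[(a)]
\item Must $\Fc\Rec(T_{(N)})$ be dense lineable for all $N$?
\item Must $\Fc\Rec(T)$ be dense lineable?
\item Must $T\oplus T$ be $\Fc$-recurrent?
\end{enumerate}
\end{question}

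For usual and $\AP$-recurrence the three answers are negative \cite{GLP,LM}. Those examples cannot serve for the other four notions, because reiterative recurrence forces quasi-rigidity \cite[Proposition~6.2]{GLP}. For these four notions we know only of partial positive results. They concern direct sums of cyclic operators \cite[Section~5]{GLP}, direct sums on reflexive or Hilbert spaces \cite{GL}, and frequently recurrent backward shifts \cite{CM}. The last paper records (b) as open for frequent recurrence.

We answer Question~\ref{Q:spaces}, and Question~\ref{Q:families} for all four notions:
\begin{enumerate}[--]
\item {\em The conclusion of \cite[Theorem~3.2]{GLP} holds on an infinite-dimensional Fr\'echet space if and only if the space is not isomorphic to $\omega:=\KK^{\NN}$} (Corollary~\ref{Cor:Frechet}). The construction needs neither separability nor local convexity (Theorem~\ref{The:F-space}).
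\item {\em On each separable Banach space containing $c_0$ there is an operator $T$ such that $T_{(N)}$ is frequently recurrent and $T_{(N+1)}$ is not $\Uc$-frequently recurrent. For these two notions {\em(a)}, {\em(b)} and {\em(c)} all fail} (Theorem~\ref{The:frequent}).
\item {\em For uniform and for reiterative recurrence {\em(a)}, {\em(b)} and {\em(c)} all hold} (Corollary~\ref{Cor:positive}).
\end{enumerate}
Thus the two notions that can be lost in direct sums lie between two that cannot.

Sections~\ref{Sec:spaces}, \ref{Sec:frequent} and \ref{Sec:positive} prove these three statements in turn, and they can be read independently. Section~\ref{Sec:spaces} also contains an isometric example, which answers another question of \cite{CMP}. Section~\ref{Sec:open} lists two open problems. We shall often use that a continuous map intertwining two systems preserves $\Fc$-recurrence of points \cite[Lemma~4.14]{GLP}.

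\section{Recurrent but not quasi-rigid operators beyond Banach spaces}\label{Sec:spaces}

The following theorem covers every infinite-dimensional Banach space, so it contains \cite[Theorem~3.2]{GLP}. It also covers $H(\CC)$, $C^\infty(\RR)$ and $\ell^p$ for $0<p<1$.

\begin{theorem}\label{The:F-space}
Let $X$ be a real or complex F-space with a continuous seminorm $p$ whose kernel has infinite codimension, and let $N\in\NN$. There is $T\in\Lc(X)$ such that
\[
\AP\Rec(T_{(N)})=\Rec(T_{(N)})=X^N,
\]
while $T_{(N+1)}$ is not recurrent.
\end{theorem}

\begin{corollary}\label{Cor:Frechet}
For an infinite-dimensional Fr\'echet space $X$ the following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $X$ is not isomorphic to $\omega$;
\item for each $N\in\NN$ there is $T\in\Lc(X)$ with $\Rec(T_{(N)})=X^N$ and $T_{(N+1)}$ not recurrent;
\item $X$ supports a recurrent operator that is not quasi-rigid.
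\end{enumerate}
\end{corollary}

From \cite{Auge,GLP} we keep the idea of very slow rotations driven by finitely many coordinates. In \cite{GLP}, the error at the $k$-th candidate return time is essentially a small multiple of the $k$-th basis vector. That gives no control if the basis vectors are unbounded. We instead group the rotations into blocks acting on {\em almost parallel} planes, and we use Dirichlet's box principle to make the errors in a block cancel.

\subsection{Necessary prerequisites}

Fix an F-norm $\|\cdot\|$ defining the topology of $X$. Let $|\cdot|$ be the Euclidean norm of $\KK^2$, put $\xi:=(1,0)$ and $\zeta:=(0,1)$, and let $r:=\dim_{\RR}\KK^{N+1}$.

The normed space $X/\ker p$ contains an infinite biorthogonal system, which we rescale so that its functionals have norm at most $1/2$. Lifting it to $X$ and regrouping its terms, we obtain vectors $v_1,\dots,v_{N+1}$ and linear maps
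\[
P:X\to\KK^{N+1},\qquad E_{s,j}:\KK^2\to X,\qquad P_{s,j}:X\to\KK^2\qquad(s\in\NN,\ 0\leq j\leq r)
\]
with the following properties:
\begin{enumerate}[--]
\item $Pv_1,\dots,Pv_{N+1}$ is the canonical basis, $PE_{s,j}=0$ and $P_{s,j}v_i=0$;
\item $P_{s,j}E_{s',j'}$ is the identity if $(s,j)=(s',j')$, and is zero otherwise;
\item $\|Px\|_\infty\leq p(x)$ and $|P_{s,j}x|\leq p(x)$ for all $x\in X$.
\end{enumerate}
Let $w_1,\dots,w_r$ be the $N+1$ coordinates of $P$, followed in the complex case by their products with the imaginary unit $\mathrm{i}$. Extend this list by $w_{k+r}:=w_k$, and split $\NN$ into the blocks $I_s:=\{(s-1)r+1,\dots,sr\}$. For each $s$ choose $\delta_s>0$ such that
\begin{equation}\label{eq:delta}
\|E_{s,0}z\|\leq 1/s\quad\text{whenever }|z|\leq\delta_s.
\end{equation}

\begin{fact}\label{Fact:Dirichlet}
There is an increasing sequence $(L_s)$ of positive integers with the following property. If $p(x_i)\leq s$ for $1\leq i\leq N$, then some non-zero $t\in\ZZ^{I_s}$ satisfies
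\[
\max_{k\in I_s}|t_k|\leq\frac{L_s}{s}\qquad\text{and}\qquad\Big|\sum_{k\in I_s}t_kw_k(x_i)\Big|\leq\frac{\delta_s}{s}\quad(1\leq i\leq N).
\]
\end{fact}
\begin{proof}
For $L\in\NN$, the map $t\mapsto(\sum_kt_kw_k(x_i))_{i\leq N}$ sends the $(L+1)^r$ points of $\{0,\dots,L\}^{I_s}$ into the ball of radius $rsL$ of $(\KK^N,\|\cdot\|_\infty)$. Since $\dim_\RR\KK^N\leq r-1$, this ball is covered by at most $cL^{r-1}$ sets of diameter $\delta_s/s$, where $c$ depends on neither $L$ nor the $x_i$. If $(L+1)^r>cL^{r-1}$, two points are sent into the same set, and we take their difference. Any $L_s\geq sL$ works.
\end{proof}

Next choose $0<\eta_s\leq1$ such that
\begin{equation}\label{eq:eta}
\|\eta_sE_{s,j}z\|\leq1/s\quad\text{whenever }|z|\leq sL_s\text{ and }1\leq j\leq r.
\end{equation}
For $k=(s-1)r+j\in I_s$ put
\[
J_k:=E_{s,0}+\eta_sE_{s,j},\qquad Q_k:=\eta_s^{-1}P_{s,j},\qquad H_k:=10\,s\,r^2L_s^2/\eta_s,
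\]
and take $\eps_k>0$ such that $\|J_kz\|\leq2^{-k}$ whenever $|z|\leq\eps_k$. Finally, choose integers $q_k\geq H_k$ so large that
\begin{equation}\label{eq:q}
H_k\Big(\frac1{q_{k-1}}+\frac1{q_k}\Big)\leq\eps_k\quad\text{for all }k\geq2.
\end{equation}
Set $m_0:=1$, $m_k:=q_1\cdots q_k$ and $a_k:=q_k/(2\pi)$. For $k\in I_s$ we have $a_k\eta_s\geq1$ and $q_k>L_s$.

\subsection{The operator $T$}

Let $R_k$ be the real rotation matrix of angle $2\pi/m_k$, acting on $\KK^2$. Define
\[
G_kx:=Q_kx+a_kw_k(x)\xi\qquad\text{and}\qquad Tx:=x+\sum_{k\geq1}J_k(R_k-I)G_kx.
\]
We have $|G_kx|\leq2a_kp(x)$, and so $|(R_k-I)G_kx|\leq2p(x)/m_{k-1}$. By \eqref{eq:q}, this is at most $\eps_k$ when $k\in I_s$ with $s\geq\max\{2,p(x)\}$. The series therefore converges uniformly on $p$-bounded sets, and $T\in\Lc(X)$.

The map $G_kJ_l$ is the identity for $k=l$ and is zero otherwise. Hence $G_kT=R_kG_k$, and induction gives
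\begin{equation}\label{eq:powers}
T^nx-x=\sum_{k\geq1}J_k(R_k^n-I)G_kx\qquad(n\in\NN).
\end{equation}

\begin{fact}\label{Fact:return}
Let $s\geq2$ and $p(x)\leq s$. Suppose that $t\in\ZZ^{I_s}$ satisfies $\max|t_k|\leq L_s$ and $|\sum t_kw_k(x)|\leq\delta_s$, and that $n:=\sum_{k\in I_s}t_km_{k-1}$ is positive. Then
\[
\|T^nx-x\|\leq\frac{r+1}{s}+2^{-(s-1)r}.
\]
\end{fact}
\begin{proof}
Put $t_k:=0$ outside $I_s$. If $k\leq(s-1)r$, then $m_k$ divides $n$, so the $k$-th term of \eqref{eq:powers} vanishes. Now let $k\in I_\sigma$ with $\sigma\geq s$. The matrix $R_k^n$ is the rotation of angle $\tau/a_k$, where
\[
\tau:=\sum_{l\leq k}t_l\frac{m_{l-1}}{m_{k-1}},\qquad|\tau|\leq rL_s,\qquad|\tau-t_k|\leq\frac{rL_s}{q_{k-1}}.
\]
A rotation $R$ of angle $\theta$ satisfies $|(R-I)z|\leq|\theta||z|$ and $|(R-I)\xi-\theta\zeta|\leq\theta^2/2$. Therefore
\[
\big|(R_k^n-I)G_kx-t_kw_k(x)\zeta\big|\leq s\Big(\frac{|\tau|}{a_k\eta_\sigma}+\frac{\tau^2}{2a_k}+|\tau-t_k|\Big)\leq H_k\Big(\frac1{q_k}+\frac1{q_{k-1}}\Big)\leq\eps_k.
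\]
So, up to an error of F-norm at most $\sum_{k>(s-1)r}2^{-k}$, the vector $T^nx-x$ equals
\[
\sum_{k\in I_s}J_k\big(t_kw_k(x)\zeta\big)=E_{s,0}\Big(\sum_{k\in I_s}t_kw_k(x)\zeta\Big)+\sum_{j=1}^r\eta_sE_{s,j}\big(t_{(s-1)r+j}w_j(x)\zeta\big).
\]
By \eqref{eq:delta} and \eqref{eq:eta}, each of these $r+1$ terms has F-norm at most $1/s$.
\end{proof}

\begin{proposition}
Every vector of $X^N$ is $\AP$-recurrent for $T_{(N)}$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_N\in X$, let $s\geq\max\{2,p(x_1),\dots,p(x_N)\}$, and take $t$ from Fact~\ref{Fact:Dirichlet}. Put $n:=\sum t_km_{k-1}$. If $k$ is the first index with $t_k\neq0$, then $0<|t_k|<q_k$ shows that $m_k\nmid n$. Thus $n\neq0$, and after changing the sign of $t$ we may assume $n>0$. Fact~\ref{Fact:return} applies to $t,2t,\dots,st$ and gives
\[
\|T^{\ell n}x_i-x_i\|\leq\frac{r+1}{s}+2^{-(s-1)r}\qquad(1\leq\ell\leq s,\ 1\leq i\leq N).
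\]
It remains to let $s\to\infty$.
\end{proof}

\begin{proposition}
The operator $T_{(N+1)}$ is not recurrent.
\end{proposition}
\begin{proof}
Let $\eps:=1/(8r)$ and $U_i:=\{x:p(x-v_i)<\eps\}$. Given $n\geq1$, we find $i\leq N+1$ such that $T^n(U_i)\cap U_i=\varnothing$.

Each $C_k:=a_k(R_k^n-I)$ is a real multiple of a real orthogonal matrix, and
\[
|C_kz|=\gamma_k|z|\quad(z\in\KK^2),\qquad\text{where }\gamma_k:=2a_k|\sin(\pi n/m_k)|.
\]
For the first $k$ with $m_k\nmid n$ we have $\gamma_k\geq2a_k\sin(\pi/q_k)\geq2/\pi$. Let $I_s$ be the block containing this index, and let $\gamma:=\max_{k\in I_s}\gamma_k$. Choose $i$ such that $w_k(v_i)\neq0$ for some $k\in I_s$ with $\gamma_k=\gamma$. Then
\[
\Big|\sum_{k\in I_s}w_k(v_i)C_k\xi\Big|\geq\gamma.
\]
Indeed, in the real case the sum has one non-zero term. In the complex case it has the form $C_k\xi+\mathrm{i}\,C_{k'}\xi$ with $C_k\xi,C_{k'}\xi\in\RR^2$, so its norm is $(\gamma_k^2+\gamma_{k'}^2)^{1/2}$.

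For $x\in U_i$ we have $|a_k^{-1}G_kx-w_k(v_i)\xi|=a_k^{-1}|G_k(x-v_i)|\leq2\eps$. Applying $P_{s,0}$ to \eqref{eq:powers}, we get
\[
p(T^nx-x)\geq\Big|\sum_{k\in I_s}C_k(a_k^{-1}G_kx)\Big|\geq\gamma(1-2r\eps)\geq\frac{3}{2\pi}>2\eps.
\]
Hence $T^nx\notin U_i$.
\end{proof}

This completes the proof of Theorem~\ref{The:F-space} over both scalar fields.

\subsection{The exceptional space $\omega$}

\begin{proposition}\label{Pro:omega}
Every recurrent operator on $\omega$ is quasi-rigid.
\end{proposition}
\begin{proof}
By \cite[Theorem~2.5]{GLP}, it is enough to show that $\bigcap_{i\leq N}N_T(U_i,U_i)$ is infinite for any non-empty open sets $U_1,\dots,U_N$. We may assume that these sets depend on finitely many coordinates. Regard $\omega^*$ as a $\KK[z]$-module through $T^*$, and let $W$ be the submodule generated by those coordinate functionals.

By the structure theorem for finitely generated modules over a principal ideal domain, $W$ is the direct sum of a finite-dimensional submodule $W_0$ and a free module with a basis $f_1,\dots,f_l$. Every linear form on $\omega^*$ is the evaluation at a point of $\omega$. Therefore the continuous map
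\[
\pi:\omega\longrightarrow W_0^*\oplus(\KK^l)^{\NN_0},\qquad\pi x:=\Big(x|_{W_0},\big(f_1(T^nx),\dots,f_l(T^nx)\big)_{n\geq0}\Big)
\]
is onto. It satisfies $\pi T=(A\oplus B)\pi$, where $A$ acts on $W_0^*$ and $B$ is the backward shift. Moreover, $U_i=\pi^{-1}(V_i)$ for some open sets $V_i$.

The operator $A$ is recurrent on a finite-dimensional space. It is thus similar to a unitary or orthogonal matrix \cite[Theorems~4.1 and 4.2]{CMP}, so $A^{n_k}\to I$ for some $n_k\to\infty$. Also, $N_B(V,V)$ is cofinite for each non-empty open set $V$. For large $k$ we get $n_k\in N_{A\oplus B}(V_i,V_i)=N_T(U_i,U_i)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Frechet}]
Suppose that the kernel of every continuous seminorm has finite codimension. Then $X$ carries its weak topology and $X^*$ has countable dimension. A Hamel basis of $X^*$ identifies $X$ with a dense complete subspace of $\omega$, hence with $\omega$. So (i) $\Rightarrow$ (ii) follows from Theorem~\ref{The:F-space}. The implication (ii) $\Rightarrow$ (iii) is clear, and (iii) $\Rightarrow$ (i) is Proposition~\ref{Pro:omega}.
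\end{proof}

\subsection{An isometric example}

An operator is {\em rigid} if some subsequence of its powers tends pointwise to the identity. It is shown in \cite[Section~9]{CMP} that recurrent unitary operators on separable Hilbert spaces are rigid, and the Banach space analogue is left open there. A diagonal variant of the construction in \cite{GLP} disproves it.

\begin{proposition}
For each $N\in\NN$ there are a Banach space $Y$ isomorphic to $c_0$ and a surjective isometry $T\in\Lc(Y)$ such that $\Rec(T_{(N)})=Y^N$ and $T_{(N+1)}$ is not recurrent. In particular, $T$ is recurrent and not rigid.
\end{proposition}
\begin{proof}
Let $V:=\KK^{N+1}$ with the $\ell^1$-norm and its canonical basis $(e_i)$. Take a dense sequence $(\psi_s)$ in the unit sphere of $V^*$, and put $u_k:=\psi_s$ for $s^2\leq k<(s+1)^2$. Let $Y$ be the $\KK$-vector space of all sequences $(u_k(v)+g_k)_{k\geq1}$, where $v\in V$ and $g$ is a complex null sequence, with the supremum norm. It is a finite-dimensional extension of $c_0$, hence isomorphic to $c_0$. Put $Ty:=(\lambda_ky_k)_k$ with $\lambda_k:=\exp(2\pi\mathrm{i}/2^k)$. Since $\lambda_k\to1$, this is an isometry of $Y$ onto itself.

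Given $N$ vectors of $Y$, some norm-one functional $\psi$ vanishes on all their $V$-components. Let $y=(u_k(v)+g_k)_k$ be one of these vectors and let $n=2^{s^2}$. The $k$-th coordinate of $T^ny-y$ vanishes for $k\leq s^2$. Its modulus is at most $2|\psi_s(v)|+2|g_k|$ for $s^2<k<(s+1)^2$, and at most $\pi4^{-s}\|y\|$ for $k\geq(s+1)^2$. Letting $s\to\infty$ along a subsequence with $\psi_s\to\psi$, we see that the $N$-tuple is recurrent.

Finally, let $b_i:=(u_k(e_i))_k$. For each $n\geq1$ there is $k$ with $\lambda_k^n=-1$, and then there is $i$ with $|u_k(e_i)|=1$. Thus $\|T^nb_i-b_i\|\geq2$. As $T$ is an isometry, the open ball with centre $b_i$ and radius $1/2$ is disjoint from its image under $T^n$.
\end{proof}

\section{Frequent and $\Uc$-frequent recurrence}\label{Sec:frequent}

We now prove the analogue of \cite[Theorem~3.2]{GLP} for returns of positive density.

\begin{theorem}\label{The:frequent}
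Let $X$ be a real or complex separable Banach space containing an isomorphic copy of $c_0$, and let $N\in\NN$. There is $T\in\Lc(X)$ such that:
\begin{enumerate}[{\em(a)}]
\item $T_{(N)}$, and hence $T$, is frequently recurrent;
\item $T_{(N+1)}$ is not $\Uc$-frequently recurrent;
\item the set of $\Uc$-frequently recurrent vectors of $T$ is not dense lineable.
\end{enumerate}
\end{theorem}

Some hypothesis on $X$ is necessary. On a separable reflexive space, both notions are equivalent to the existence of an invariant probability measure with full support \cite[Theorem~1.3]{GL}, and this property passes to direct sums.

The closest earlier result is due to Bayart, Grivaux, Matheron and Menet \cite{BGMM}, who found two {\em different} frequently hypercyclic weighted shifts on $c_0$ whose direct sum is not $\Uc$-frequently hypercyclic. Our weights are in the spirit of that paper and of \cite{BR}. A single shift cannot work here, since all the sums of a cyclic $\Fc$-recurrent operator are $\Fc$-recurrent \cite[Section~5]{GLP}. We therefore couple infinitely many shifts through a finite-dimensional quotient. The idea of normalizing the coupling functionals at one fixed vector comes from \cite{LM}.

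\subsection{The weights and the operator}

Let $\nu(n)$ be the exponent of $2$ in $n\in\NN$, and let $\kappa(n):=\nu(n)+1$. Then $\kappa(n)\leq n$, and each set $\kappa^{-1}(k)$ is an infinite arithmetic progression. For $n\in\NN_0$ and $k\in\NN$ put
\[
h(n):=\max_{u\in\NN}\big(\nu(u)-|n-u|\big),\qquad Z_k:=\NN\cap\bigcup_{i\geq0}\big[2^i+2^{i-k},\,2^i+2^{i-k+1}\big).
\]
The function $h$ is finite and $1$-Lipschitz. The sets $Z_k$ are non-empty and pairwise disjoint.

\begin{fact}\label{Fact:density}
Let $A\subset\NN_0$. If $\{n\in A\cap Z_k:h(n)<M\}$ is finite for all $k,M\in\NN$, then $\dsup(A)=0$.
\end{fact}
\begin{proof}
If $h(n)\geq M$, there is $u$ with $i:=\nu(u)\geq M$ and $|n-u|\leq i\leq u/2$. In particular $u\leq2n$. Hence at most $\sum_{i\geq M}(2i+1)\,2L/2^i$ integers $n\leq L$ satisfy $h(n)\geq M$. Next, the complement of $Z_1\cup\dots\cup Z_K$ in $\NN$ lies in $\bigcup_i[2^i,2^i+2^{i-K})$, so its upper density is at most $2^{1-K}$. For all $K$ and $M$ we get
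\[
\dsup(A)\leq2^{1-K}+\sum_{i\geq M}(2i+1)2^{1-i}.\qedhere
\]
\end{proof}

For $j\in\NN$ and $n\in\NN_0$ define
\[
h_j(n):=\min\Big\{n,\ \max\big\{j,\ h(n),\ \dist(n,Z_{\kappa(j)})\big\}\Big\}.
\]
Each $h_j$ is $1$-Lipschitz, with $h_j(n)=n$ for $n\leq j$ and $h_j(n)\geq j$ for $n\geq j$. Let $Y$ be the space of arrays $g:\NN\times\NN_0\to\KK$ such that $(2^{-h_j(n)}g(j,n))_{j,n}$ belongs to $c_0(\NN\times\NN_0)$, with the corresponding supremum norm. The shift $Bg(j,n):=g(j,n+1)$ is bounded on $Y$.

Let $V:=\KK^{N+1}$ with the supremum norm and coordinates $v_0,\dots,v_N$, and let $e:=(1,0,\dots,0)$. Take a dense sequence $(c_k)$ in $\KK^N$ with $\|c_k\|_1\leq k$, and put
\[
\varphi_k(v):=v_0+\sum_{i=1}^Nc_{k,i}v_i,\qquad u_v(j,n):=\begin{cases}\varphi_{\kappa(j)}(v)&\text{if }n\leq j,\\0&\text{if }n>j.\end{cases}
\]
Note that $\varphi_k(e)=1$ and $|u_v(j,n)|\leq2j\|v\|$. The space
\[
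X_0:=\{(v,f):v\in V,\ f-u_v\in Y\},\qquad\|(v,f)\|:=\max\{\|v\|,\|f-u_v\|_Y\},
\]
is isometric to $c_0$. We define
\[
T(v,f):=(v,Bf).
\]
The array $Bu_v-u_v$ is supported on the pairs $(j,j)$, where its weighted modulus is at most $2j2^{-j}\|v\|$. Since $Bf-u_v=B(f-u_v)+(Bu_v-u_v)$, it follows that $T\in\Lc(X_0)$. For $x=(v,f)$ we have
\begin{equation}\label{eq:displacement}
\|T^nx-x\|=\sup_{j,m}\ 2^{-h_j(m)}\,|f(j,n+m)-f(j,m)|.
\end{equation}

\subsection{Recurrence properties of $T$}

\begin{proposition}\label{Pro:fibre}
No vector of the form $x=(e,f)\in X_0$ is $\Uc$-frequently recurrent.
\end{proposition}
\begin{proof}
Let $A:=\{n:\|T^nx-x\|<1/4\}$ and fix $k$. Since $h_j(0)=0$ and $f-u_e\in Y$, we have $f(j,0)\to1$ as $j\to\infty$. Choose $j$ with $\kappa(j)=k$ and $|f(j,0)|>3/4$. By \eqref{eq:displacement}, $|f(j,n)|>1/2$ for all $n\in A$.

On the other hand, $2^{-h_j(n)}f(j,n)\to0$ as $n\to\infty$, and $h_j(n)\leq\max\{j,h(n)\}$ for $n\in Z_k$. So for each $M$ only finitely many $n\in A\cap Z_k$ satisfy $h(n)<M$. Fact~\ref{Fact:density} gives $\dsup(A)=0$.
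\end{proof}

\begin{proposition}\label{Pro:frequent}
The operator $T_{(N)}$ is frequently recurrent on $X_0^N$.
\end{proposition}
\begin{proof}
{\em Step 1: a dense set of targets.} Consider the $N$-tuples $(v^i,u_{v^i}+g^i)_{i\leq N}$ for which there are integers $k>M_0\geq1$ such that, for every $i$, the array $g^i$ is supported in $[1,M_0]\times[0,M_0]$ and $\varphi_k(v^i)=0$.

These tuples are dense in $X_0^N$. Indeed, after a small perturbation the $g^i$ have finite support and the vectors $(v^i_1,\dots,v^i_N)$ form a basis of $\KK^N$. Then some $c\in\KK^N$ satisfies $v_0^i+\sum_lc_lv^i_l=0$ for all $i$. We choose $k>M_0$ with $c_k$ close to $c$ and adjust the coordinates $v_0^i$ slightly.

Fix such a tuple. Put $b:=2^{k+4}$ and $z_t:=(b/2+8)b^t$ for $t\in\NN$. The integers of $[z_t,z_t+8b^t)$ belong to $Z_k\cap[b^t,b^{t+1})$. Consequently,
\begin{equation}\label{eq:far}
h_j(m)\geq b^t>m/b\quad\text{whenever }\kappa(j)\neq k\text{ and }m\in[z_t+2b^t,z_t+5b^t).
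\end{equation}
Define
\[
C_t:=[z_t+3b^t,z_t+5b^t),\qquad A_M:=4^M\NN\cap\bigcup_{\kappa(t)=M}[z_t+3b^t,z_t+4b^t).
\]
Each $t$ with $\kappa(t)=M$ contributes $b^t/4^M$ elements to $A_M$, all smaller than $b^{t+1}$. These values of $t$ form an arithmetic progression, so $A_M$ has positive lower density.

{\em Step 2: the approximating vectors.} Let $(v,f_0)$, with $f_0=u_v+g$, be one member of the tuple, and let $M_1\geq M_0$. Call $C_t$ {\em active} if $\kappa(t)\geq M_1$. We define $f(j,n)$ by recursion on $n$. Outside the active intervals, put $f(j,n):=f_0(j,n)$. If $n$ lies in an active $C_t$, let $M:=\kappa(t)$, let $\rho$ be the remainder of $n$ modulo $4^M$, and put
\[
f(j,n):=\begin{cases}\varphi_{\kappa(j)}(v)&\text{if }j>M,\\ f(j,\rho)&\text{if }j\leq M\text{ and }\rho\leq M,\\0&\text{if }j\leq M\text{ and }\rho>M.\end{cases}
\]
The recursion is legitimate because $M\leq t<b^t\leq n$. With $C:=2\|v\|+\sup|g|$ we have:
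\begin{enumerate}[(i)]
\item $|f(j,n)|\leq Cj$ and $|f_0(j,n)|\leq Cj$ for all $j,n$;
\item $f(j,n)=f_0(j,n)$ if $n\leq j$;
\item $f(j,\cdot)=f_0(j,\cdot)=0$ if $\kappa(j)=k$.
\end{enumerate}
Properties (i) and (iii) follow by induction on $n$; in (iii) we use that $\varphi_k(v)=0$ and $j\geq k>M_0$. For (ii), if $n\leq j$ lies in an active $C_t$, then $j>\kappa(t)\geq M_0$ and both sides equal $\varphi_{\kappa(j)}(v)$.

If $f(j,n)\neq f_0(j,n)$, then $n$ lies in an active interval, so $n\geq M_1$. Also $j<n$ and $\kappa(j)\neq k$. By \eqref{eq:far},
\[
2^{-h_j(n)}|f(j,n)-f_0(j,n)|\leq2Cn2^{-n/b}.
\]
Hence $x:=(v,f)$ belongs to $X_0$, and $x\to(v,f_0)$ as $M_1\to\infty$.

{\em Step 3: the returns.} Let $M\geq M_1$ and $n\in A_M$. Take $t$ with $\kappa(t)=M$ and $n\in C_t$, and note that $n+m\in C_t$ for $0\leq m\leq b^t$. We claim that
\begin{equation}\label{eq:claim}
f(j,n+m)\neq f(j,m)\quad\Longrightarrow\quad h_j(m)\geq\frac{\max\{j,M\}}{2b}.
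\end{equation}
Suppose that the two values differ. By (iii), $\kappa(j)\neq k$.
\begin{enumerate}[(1)]
\item Let $j>M$. If $m\geq j$, then $h_j(m)\geq j$. Suppose that $m<j$, so $h_j(m)=m$. The sequence $f(j,\cdot)$ equals $\varphi_{\kappa(j)}(v)$ on $[0,j]$ and on $C_t$, so $n+m$ lies in neither set. Thus $n+m>j$ and $m>b^t>n/b$, which gives $j<2bm$.

\item Let $j\leq M$. For $m\leq M$ the definition gives $f(j,n+m)=f(j,m)$, so $m>M$. Since $f_0(j,\cdot)$ vanishes beyond $M$, one of $m$ and $n+m$ is a point of an active interval $C_{t'}$ at which $f(j,\cdot)$ is non-zero.

If this point is $m$, then \eqref{eq:far} gives $h_j(m)>M/b$. The same holds if the point is $n+m$ and $t'>t$, because then $n<b^{t'}$. The remaining possibility is that $n+m\in C_t$ and $f(j,n+m)\neq0$. Then the remainder $\rho$ of $m$ modulo $4^M$ satisfies $\rho\leq M<m$, so $m-\rho$ is a positive multiple of $4^M$. Hence $h(m)\geq2M-\rho\geq M$, and $h_j(m)\geq M$.
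\end{enumerate}
This proves \eqref{eq:claim}. Together with (i) and \eqref{eq:displacement} it yields
\[
\sup_{n\in A_M}\|T^nx-x\|\leq2C\sup_{l\geq M}\,l\,2^{-l/(2b)}\xrightarrow[M\to\infty]{}0.
\]
The sets $A_M$ are the same for all $N$ members of the tuple. The $N$ vectors built in Step~2 therefore form a frequently recurrent vector of $T_{(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{The:frequent}]
By Sobczyk's theorem \cite{Sob}, a copy of $c_0$ in a separable Banach space is complemented. So we may write $X=X_0\oplus X_1$ and extend $T$ by the identity on $X_1$. Then (a) follows from Proposition~\ref{Pro:frequent}.

Let $\pi:X\to V$ be the natural projection. By Proposition~\ref{Pro:fibre}, $\pi^{-1}(e)$ contains no $\Uc$-frequently recurrent vector. Since $\pi$ maps each dense subspace onto $V$, we get (c).

If (b) failed, $T_{(N+1)}$ would have a $\Uc$-frequently recurrent vector $(x_i)_{i\leq N+1}$ such that $(\pi x_i)$ is a basis of $V$, since this is an open condition. All linear combinations of the $x_i$ would be $\Uc$-frequently recurrent for $T$. One of them lies in $\pi^{-1}(e)$, a contradiction.
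\end{proof}

\section{Uniform and reiterative recurrence}\label{Sec:positive}

The positive answers do not rely on linearity. A {\em Polish dynamical system} is a continuous self-map of a separable completely metrizable space. In this section $\Fc$ is either the family of syndetic sets or the family of sets of positive upper Banach density.

\begin{theorem}\label{The:positive}
For each $i\in\NN$, let $(X_i,T_i)$ be a Polish dynamical system and let $U_i\subset X_i$ be an open set containing an $\Fc$-recurrent point $x_i$. Then $\prod_iU_i$ contains an $\Fc$-recurrent point of the product map $\prod_iT_i$.
\end{theorem}

\begin{corollary}\label{Cor:positive}
Let $T$ be an $\Fc$-recurrent operator on a separable F-space $X$. There is a dense $T$-invariant vector subspace $Z\subset X$ such that $Z^N\subset\Fc\Rec(T_{(N)})$ for all $N\in\NN$.
\end{corollary}
\begin{proof}
Apply the theorem with $T_i=T$ and a base $(U_i)$ of non-empty open sets. Let $y=(y_i)$ be the resulting point, and put $Z:=\lspan\{T^ny_i:n\geq0,\ i\geq1\}$. Each element of $Z^N$ is the image of $y$ under a continuous linear map $X^\NN\to X^N$ that intertwines the product map with $T_{(N)}$.
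\end{proof}

For compact systems such product results are classical, and they are proved with minimal sets and invariant measures. Our orbit closures need not be compact and need not carry an invariant probability measure, so we use Baire category.

Let $Y_i$ be the orbit closure of $x_i$. It is enough to prove the following statement:
\begin{enumerate}[$(\ast)$]
\item {\em There is an $\Fc$-recurrent point $z\in\prod_iY_i$ such that each $z_i$ has a dense orbit in $Y_i$.}
\end{enumerate}
Indeed, we can then choose $n_i$ with $T_i^{n_i}z_i\in U_i$. The map $\prod_iT_i^{n_i}$ commutes with $\prod_iT_i$, so it sends $z$ to an $\Fc$-recurrent point of $\prod_iU_i$.

\subsection{The uniform case}

In a compact system, a point is uniformly recurrent if and only if its orbit closure is minimal \cite[Chapter~1]{Fur}. We also need a known property of minimal maps (see \cite{KST}), whose proof we recall.

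\begin{fact}\label{Fact:minimal}
Let $(K,\sigma)$ be a compact minimal system. If $F\subset K$ is closed and nowhere dense, then so is $\sigma^{-1}(F)$.
\end{fact}
\begin{proof}
Suppose that $\sigma(G)\subset F$ for a non-empty open set $G$. As $\sigma$ is onto, the compact set $\sigma(K\setminus G)$ contains $K\setminus F$, so it equals $K$. Hence $K\setminus G$ contains arbitrarily long orbit segments. By compactness it contains a whole orbit, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of $(\ast)$ for uniform recurrence]
Let $\iota$ be an embedding of $Y_i$ into the Hilbert cube $Q$. The map $y\mapsto(\iota(T_i^ny))_{n\geq0}$ embeds $Y_i$ into $Q^{\NN_0}$ and turns $T_i$ into the shift $\sigma_i$. Let $K_i$ be the closure of the image. It is the orbit closure of the uniformly recurrent point $x_i$, so it is minimal. Being completely metrizable, $Y_i$ is a dense $G_\delta$-subset of $K_i$.

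Take a minimal subset $Z$ of the compact system $\prod_iK_i$. Each projection $\pi_i:Z\to K_i$ is onto. Let $F\subset K_i$ be closed and nowhere dense. If $\pi_i^{-1}(F)$ had interior in $Z$, finitely many of its preimages under the iterates would cover $Z$. Then finitely many sets $\sigma_i^{-n}(F)$ would cover $K_i$, contrary to Fact~\ref{Fact:minimal}.

It follows that each $\pi_i^{-1}(Y_i)$ is residual in $Z$, so there is $z\in Z\cap\prod_iY_i$. The minimality of $Z$ and of the $K_i$ shows that $z$ satisfies $(\ast)$.
\end{proof}

\subsection{The reiterative case}

Assume now that each $x_i$ is reiteratively recurrent. The difficulty is that different orbits may return often on unrelated time intervals. To synchronize these intervals we use the Bohr structure of difference sets, as in work on Jin's sumset theorem (see \cite{BBF}).

Let $b\ZZ\supset\ZZ$ be the Bohr compactification and let $\mu$ be its Haar probability measure. The averages of a continuous function on $b\ZZ$ over $[m,m+n)$ tend to its integral uniformly in $m$, as one checks on characters. This gives (B1) and (B2) below. Statement (B3) is F{\o}lner's theorem \cite{Fol}; see also \cite{Con}.
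\begin{enumerate}[(B1)]
\item If $O\subset b\ZZ$ is open and non-empty, then $\Bd(O\cap\NN_0)>0$.
\item If $H\subset b\ZZ$ is closed, then $\mu(H)\geq\Bd(H\cap\NN_0)$.
\item If $\Bd(A)>0$, then $\Bd\big((O\cap\NN_0)\setminus(A-A)\big)=0$ for some open neighbourhood $O$ of $0$ in $b\ZZ$.
\end{enumerate}

\begin{lemma}\label{Lem:synchronize}
Let $V_i,G_i$ be non-empty open subsets of $Y_i$, for $1\leq i\leq N$.
\begin{enumerate}[{\em(a)}]
\item The set $\bigcap_iN_{T_i}(V_i,V_i)$ is infinite.
\item If $\Bd(N_{T_i}(x_i,G_i))>1-\frac1N$ for all $i$, then $\bigcap_iN_{T_i}(V_i,G_i)\neq\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work with one system and drop the index $i$. Let $V,G$ be non-empty and open, and put $A:=N_T(x,V)$, $B:=N_T(x,G)$ and $R:=N_T(V,G)$. The orbit of $x$ enters $V$ and $x$ is reiteratively recurrent, so $\Bd(A)>0$. Also $(B-A)\cap\NN_0\subset R$.

Let $n\in R$ and $V':=V\cap T^{-n}(G)$. Then $R\supset n+N_T(V',V')$. Applying (B3) to $N_T(x,V')$, we obtain:
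\begin{equation}\label{eq:open}
\text{each $n\in R$ has an open neighbourhood $O\subset b\ZZ$ with }\Bd\big((O\cap\NN_0)\setminus R\big)=0.
\end{equation}
Statement (a) follows from (B1) and \eqref{eq:open}, with $G_i=V_i$ and $n=0$.

Now take closures in $b\ZZ$, and let $K:=\cl A$ and $H:=\bigcap_n\cl{B\cap[n,\infty)}$. By (B2), $\mu(K)>0$ and $\mu(H)\geq\Bd(B)$. For $a\in A$ we have $H-a\subset\cl R$, and hence $H-K\subset\cl R$. The convolution $z\mapsto\mu(H\cap(z+K))$ is continuous, is bounded by $\mu(K)$, and has integral $\mu(H)\mu(K)$. So the open set $\Omega$ where it is positive satisfies
\[
\Omega\subset H-K\subset\cl R\qquad\text{and}\qquad\mu(\Omega)\geq\mu(H)\geq\Bd(B).
\]

We restore the indices. Under the hypothesis of (b), the open set $\Omega:=\bigcap_i\Omega_i$ is non-empty, and it lies in every $\cl{R_i}$. Choose successively $n_i\in R_i\cap\Omega\cap O_1\cap\dots\cap O_{i-1}$ and a neighbourhood $O_i$ of $n_i$ as in \eqref{eq:open}. Then $\bigcap_iO_i$ is non-empty and open. By (B1), it contains an element of $\NN_0$ outside the $N$ exceptional sets, and this integer belongs to every $R_i$.
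\end{proof}

The next fact is well known.

\begin{fact}\label{Fact:thicken}
If $\Bd(A)>0$, then $\Bd\big(\NN_0\cap\bigcup_{g=0}^L(A-g)\big)\to1$ as $L\to\infty$.
\end{fact}
\begin{proof}
Let $\alpha:=\Bd(A)$, and let $\alpha_l$ be the largest density of $A$ in an interval of length $l$. Take longer and longer intervals in which the density of $A$ tends to $\alpha$, and cut them into blocks of length $l$. The proportion of blocks meeting $A$ is at least $\alpha/\alpha_l-o(1)$. The block preceding such a block lies in $\bigcup_{g=0}^{2l}(A-g)$. Since $\alpha_l\to\alpha$, the claim follows.
\end{proof}

\begin{proposition}\label{Pro:residual}
For each $N$, the reiteratively recurrent points of $S:=T_1\times\dots\times T_N$ form a residual subset of $Y:=Y_1\times\dots\times Y_N$.
\end{proposition}
\begin{proof}
For $g\in\NN_0^N$ write $S_g:=T_1^{g_1}\times\dots\times T_N^{g_N}$. Fix a non-empty open box $D=D_1\times\dots\times D_N$ in $Y$. By Fact~\ref{Fact:thicken} there is $L$ such that the sets $D_i':=\bigcup_{l=0}^LT_i^{-l}(D_i)$ satisfy $\Bd(N_{T_i}(x_i,D_i'))>1-\frac1{4N^2}$. Put
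\[
\delta:=\frac1{2(L+1)^N},\qquad\Gamma:=\{y\in Y:\Bd(N_S(y,D))\geq\delta\}.
\]
Then $S^{-1}(\Gamma)=\Gamma$, and the infimum formula for $\Bd$ shows that $\Gamma$ is a $G_\delta$-set.

{\em Step 1: some $S_g^{-1}(\Gamma)$ is dense in a non-empty open set $V$.} Let $G_{i,n}$ be the open set of those $y\in Y_i$ such that $T_i^ly\notin D_i'$ for at most $\frac n{2N}$ values of $l\in[0,n)$. There are arbitrarily long intervals $I$ in which at most $\frac{\#I}{4N^2}$ times $m$ satisfy $T_i^mx_i\notin D_i'$. By double counting, at most $2N(\frac{\#I}{4N^2}+n)$ times $m\in I$ satisfy $T_i^mx_i\notin G_{i,n}$. Hence
\[
\Bd(N_{T_i}(x_i,G_{i,n}))\geq1-\tfrac1{2N}.
\]
By Lemma~\ref{Lem:synchronize}(b), the open set $\bigcup_mS^{-m}(\prod_iG_{i,n})$ is dense for each $n$. By Baire's theorem, the intersection of these sets over $n$ is dense.

Let $y$ belong to this intersection. For each $n$, its orbit visits
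\[
\prod_iD_i'=\bigcup_{g\in\{0,\dots,L\}^N}S_g^{-1}(D)
\]
at least $n/2$ times during some interval of length $n$. Since $\Bd$ is subadditive, $S_gy\in\Gamma$ for one of these $g$. So a finite union of sets $S_g^{-1}(\Gamma)$ is dense, and one of them is somewhere dense.

{\em Step 2: $\Gamma$ is dense in a non-empty open subset of $D$.} This needs an argument because $S_g$ need not be open. A point $y\in V\cap S_g^{-1}(\Gamma)$ satisfies $S^mS_gy\in D$ for some $m$. Replacing $g$ by $g+(m,\dots,m)$ does not change $S_g^{-1}(\Gamma)$. After doing so and shrinking $V$, we may assume that $S_g(V)\subset D$.

By Lemma~\ref{Lem:synchronize}(a) there are $q\geq\max_ig_i$ and $w\in V$ with $S^qw\in V$. Let $\Phi:=S_{(q,\dots,q)-g}$. The open set $D^*:=D\cap\Phi^{-1}(V)$ contains $S_gw$.

Let $W\subset D^*$ be non-empty and open. Choose $q'\geq q$ and $w'\in W$ with $S^{q'}w'\in W$, and put $\Psi:=S^{q'-q}S_g$. The open set $V\cap\Psi^{-1}(W)$ contains $\Phi w'$, so it contains a point $y$ with $S_gy\in\Gamma$. Then $\Psi y\in W\cap\Gamma$. Hence $\Gamma$ is dense, and therefore residual, in $D^*$.

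{\em Step 3: conclusion.} For an open set $U\subset Y$ let $E_U:=\{y\in U:\Bd(N_S(y,U))=0\}$. Applying Step~2 to the boxes $D\subset U$, we see that each non-empty open subset of $U$ contains a non-empty open set in which $E_U$ is meager. As $Y$ is second-countable, $E_U$ is meager. A point that is not reiteratively recurrent belongs to $E_U$ for some $U$ in a fixed countable base, which ends the proof.
\end{proof}

\begin{proof}[Proof of $(\ast)$ for reiterative recurrence]
A point of $\prod_{i\in\NN}Y_i$ is reiteratively recurrent if and only if its projections to all the finite products are. These projections are continuous and open, so Proposition~\ref{Pro:residual} shows that such points form a residual set. Moreover, the points of $Y_i$ with dense orbit form a $G_\delta$-set. This set is dense, because it contains the orbit of the recurrent point $x_i$. Baire's theorem now gives $(\ast)$.
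\end{proof}

Theorem~\ref{The:positive} is now proved for both families.

\section{Open problems}\label{Sec:open}

Theorem~\ref{The:frequent} holds on separable spaces containing $c_0$ and fails on reflexive spaces. We do not know what happens between these two classes.

\begin{problem}
Is there a frequently recurrent operator $T$ on $\ell^1$ such that $T\oplus T$ is not frequently recurrent?
\end{problem}

The construction in Theorem~\ref{The:F-space} needs many continuous functionals, so it gives no information on spaces with trivial dual.

\begin{problem}
Does $L^p[0,1]$, for $0<p<1$, support a recurrent operator that is not quasi-rigid?
\end{problem}

\end{document}
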